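\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,a4wide}
\usepackage[T1]{fontenc}
\usepackage{times}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{problem}{Problem}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Hyperconvexity beyond graph boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A bounded pseudoconvex domain in $\C^n$ is shown to be hyperconvex if its boundary can be flattened locally by homeomorphisms preserving a family of parallel complex lines. For domains with simply connected slices, hyperconvexity is equivalent to tautness. Arbitrary homeomorphisms do not suffice: for every $n\ge2$ there is a pseudoconvex topological ball which is not hyperconvex, and for $n\ge4$ there is a bi-Lipschitz one.
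\end{abstract}

\maketitle

\section{Introduction}

Hyperconvexity of a bounded domain $\Omega\subset\C^n$ means that $\Omega$ carries a negative continuous plurisubharmonic (psh) function tending to zero at $\partial\Omega$. Continuity of the function can be dropped (\cite{Blocki}, Theorem 1.6). A hyperconvex domain is taut \cite{KR}, i.e., every locally uniform limit of holomorphic discs in $\Omega$ lies either in $\Omega$ or in $\partial\Omega$. A taut domain is pseudoconvex \cite{Wu}.

In the other direction, pseudoconvexity implies hyperconvexity when $\partial\Omega$ is locally the graph of a function which is $C^2$ (Diederich--Forn\ae ss \cite{DF}), $C^1$ (Kerzman--Rosay \cite{KR}), Lipschitz (Demailly \cite{Demailly}), log-Lipschitz (Avelin--Hed--Persson \cite{AHP}) or H\"older (Chen \cite{Chen}). Chen asked about continuous graphs, and Wang--Yang \cite{WY} recently gave a positive answer, with a quantitative estimate. Harz \cite{Harz} found a variant of their proof, and Nemirovski--Reppekus--Shcherbina \cite{NRS} record the result for graphs in local holomorphic coordinates on Stein manifolds.

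Under all these hypotheses $\Omega$ can be translated locally into itself. In the plane nothing of the kind is needed: by Lebesgue's criterion, it is enough that no component of the complement be a point. We extend this criterion to $\C^n$. Write $\D$ for the unit disc, and $S_z=\{w:(z,w)\in S\}$ for the slices of a set $S\subset\C^{n-1}\times\C$.

\begin{definition}
We call $\Omega$ \emph{fibrewise trivial} at $a\in\partial\Omega$ if there are holomorphic coordinates $(z,w)$ centred at $a$, a ball $B\subset\C^{n-1}$ about $0$, a closed subset $E$ of $\D$, and a homeomorphism
$$
\Phi(z,\zeta)=(z,\phi(z,\zeta))
$$
of $B\times\D$ onto an open neighbourhood $U$ of $a=\Phi(0,0)$, such that $U\setminus\Omega=\Phi(B\times E)$. The trivialization is \emph{nondegenerate} if $\{0\}$ is not a connected component of $E$.
\end{definition}

\begin{theorem}\label{th:Main}
A bounded pseudoconvex domain in $\C^n$ which has a nondegenerate fibrewise trivialization at each boundary point is hyperconvex.
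\end{theorem}

\begin{remark}
For a continuous graph $\operatorname{Im}w<g(z,\re w)$, take $\phi=\varepsilon\zeta+ig(z,\varepsilon\re\zeta)$ and let $E$ be a half-disc. Thus Theorem \ref{th:Main} contains the hyperconvexity theorems above. It also allows slices bounded by arbitrary Jordan curves, and slices with infinitely many holes or components. Nondegeneracy cannot be weakened to regularity of all slices for the Dirichlet problem (see \S\,3).
\end{remark}

If the slices are simply connected, we need no assumption on how they vary, and we obtain a necessary and sufficient condition.

\begin{theorem}\label{th:Taut}
Let $\Omega\subset\C^n$ be a bounded domain. Suppose that each $a\in\partial\Omega$ has a pseudoconvex neighbourhood $P$ with holomorphic coordinates $(z,w)$ centred at $a$, and an open neighbourhood $U\subset P$, such that $(\Omega\cap U)_z$ is nonempty, connected and simply connected for all small $z$. Then $\Omega$ is hyperconvex if and only if it is taut.
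\end{theorem}

For Hartogs domains, compare \cite{JPZ}, Proposition 3.8. The Hartogs triangle shows that empty slices must be excluded.

One would like to go further and assume only that $\partial\Omega$ is a locally flat topological hypersurface, without reference to complex lines. This is false in every dimension greater than one. From dimension four on, it is false even for Lipschitz hypersurfaces.

\begin{theorem}\label{th:Ex}
{\rm (1)} For every $n\ge2$ there is a homeomorphism of $\C^n$ which maps the unit ball onto a pseudoconvex domain that is not hyperconvex.

{\rm (2)} For $n\ge4$ the homeomorphism can be chosen bi-Lipschitz.
\end{theorem}

Theorems \ref{th:Main} and \ref{th:Taut} rest on Lemma \ref{lm:Key}. It combines the classical logarithmic barrier for planar domains, the covering argument behind Schottky's theorem, and S\l odkowski's theorem on analytic multifunctions \cite{Sl}. Variation of simply connected domains has been used in this subject before: according to \cite{WY}, the first proof for continuous graphs, in the manuscript \cite{Nome}, uses psh variation of a conformal invariant of such domains, in the spirit of Hamano--Maitani--Yamaguchi \cite{HMY}. We have not seen \cite{Nome}, and Lemma \ref{lm:Key} may overlap with it.

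We have not been able to decide the following.

\begin{problem}
Does Theorem \ref{th:Ex}\,(2) hold for $n=2$ or $n=3$?
\end{problem}

\section{A barrier for simply connected slices}

A \emph{local barrier} at $a\in\partial\Omega$ is a negative psh function on $\Omega\cap U$, for some neighbourhood $U$ of $a$, which tends to $0$ at $a$. We use a pointwise form of the localization principle of \cite{KR}.

\begin{lemma}\label{lm:Loc}
A bounded domain with a local barrier at each boundary point is hyperconvex.
\end{lemma}

\begin{proof}
Fix a closed ball $B_0\subset\Omega$, and let $\varrho$ be the upper envelope of the negative psh functions on $\Omega$ that are $\le-1$ on $B_0$. Then $\varrho$ is psh and $-1\le\varrho<0$ (cf. \cite{Chen}, \S\,2). The function $\theta(a)=\liminf_{x\to a}\varrho(x)$ is lower semicontinuous on $\partial\Omega$. Let $-m$ be its minimum. We must show that $m=0$.

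Suppose $m>0$. Choose a point $a$ of largest norm in the compact set $\Sigma=\{\theta=-m\}$, and put $\ell(x)=\re\langle x-a,a\rangle$. Then $\ell<0$ on $\Sigma\setminus\{a\}$. Take a ball $Q$ about $a$ with $\overline Q\cap B_0=\emptyset$, so small that a barrier $u$ at $a$ is defined near $\Omega\cap\overline Q$. On the compact set $\partial Q\cap\partial\Omega\cap\{\ell\ge0\}$, the function $\theta+m$ has a positive minimum. Hence there are small $\lambda,\eta>0$ such that $\ell_1=\lambda\ell-m+\eta$ satisfies
$$
\ell_1<0\ \text{ on }\overline Q,\qquad \ell_1<\theta\ \text{ on }\partial Q\cap\partial\Omega .
$$
So $\ell_1<\varrho$ at all points of $\Omega$ near $\partial Q\cap\partial\Omega$. The rest of $\partial Q\cap\Omega$ is compact in $\Omega$. For large $M$ we therefore have $Mu+\ell_1<\varrho$ near all of $\partial Q\cap\Omega$. Replacing $\varrho$ by $\max\{\varrho,Mu+\ell_1\}$ on $\Omega\cap Q$ gives a member of the defining family. Thus $\varrho\ge Mu+\ell_1$ on $\Omega\cap Q$, and $\theta(a)\ge-m+\eta$, a contradiction.
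\end{proof}

We shall use S\l odkowski's theorem \cite{Sl} in the following form.

\medskip
\noindent(S) \emph{Let $\lambda\mapsto K_\lambda$ be an upper semicontinuous map from an open set $X\subset\C^N$ to the nonempty compact subsets of $\C$. Suppose that the complement of its graph is locally pseudoconvex in $X\times\C$. If $\psi$ is psh near the graph, then $\lambda\mapsto\max_{s\in K_\lambda}\psi(\lambda,s)$ is psh.}
\medskip

\noindent The case $N>1$ follows from the case $N=1$ by restriction to complex lines.

\begin{lemma}\label{lm:Key}
Let $B\subset\C^{n-1}$ be a ball and $D\subset B\times\C$ a pseudoconvex open set. Let $G\subset D$ be an open set whose slices $G_z$, $z\in B$, are simply connected domains containing a fixed point $w_0$. Then there is a negative psh function $u$ on $G$ with the following property.

If $(z_j,w_j)\in G$ converge to $(z_*,w_*)\in B\times\C$ and $\sup_ju(z_j,w_j)<0$, then there is a domain $V\subset\C$ containing $w_0$ and $w_*$ such that $\{z_j\}\times V\subset D$ for infinitely many $j$.
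\end{lemma}

\begin{proof}
We use the coordinate $\zeta=1/(w-w_0)$ on the Riemann sphere $\widehat\C$. Then $K_z=\widehat\C\setminus D_z$ is a compact subset of $\C$ containing $0$, and it depends upper semicontinuously on $z$. The complement of its graph in $B\times\C$ is $D\setminus\{w=w_0\}$, which is pseudoconvex.

For $s,t\in K_z$, let $L(\zeta;s,t)$ be the branch of
$$
\log\frac{\zeta-s}{\zeta-t}
$$
on $G_z$ which vanishes at $\zeta=\infty$. If $e^L=1$, then $s=t$ or $\zeta=\infty$, and in both cases $L=0$. So $L$ omits the set $\Lambda=2\pi i(\mathbb Z\setminus\{0\})$. Fix a universal covering $p:\D\to\C\setminus\Lambda$ with $p(0)=0$. Since $G_z$ is simply connected, $L(\cdot\,;s,t)$ lifts to a map $f_z(\cdot\,;s,t):G_z\to\D$ vanishing at $\infty$. Set
$$
u(z,\zeta)=\max_{s,t\in K_z}|f_z(\zeta;s,t)|-1 .
$$

Given $(z_1,\zeta_1)\in G$, choose a simply connected domain $W\Subset G_{z_1}$ containing $\infty$ and $\zeta_1$. The same recipe, carried out on $W$, defines a holomorphic map $f:W\times(\C\setminus\overline W)^2\to\D$. For $z$ near $z_1$ we have $\overline W\subset G_z$, and $f_z=f$ on $W\times K_z\times K_z$. So the maximum is attained and $u<0$. Apply (S) to the maximum over $t$, with parameters $(z,\zeta,s)$, and then to the maximum over $s$. It follows that $u$ is psh.

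Now let $(z_j,w_j)$ be as in the statement. If $w_*=w_0$, a small disc $V$ will do. Otherwise $\zeta_j\to\zeta_*\in\C\setminus\{0\}$. By hypothesis, all the values $L(\zeta_j;s,t)$ with $s,t\in K_{z_j}$ lie in one compact set $R\subset\C\setminus\Lambda$. The compact sets $H_j=\{L(\zeta_j;s,0):s\in K_{z_j}\}$ satisfy
$$
H_j\subset R,\qquad H_j-H_j\subset R,\qquad K_{z_j}=\zeta_j\,(1-\exp H_j).
$$
Along a subsequence, $H_j\to H$ in the Hausdorff metric, and then $K_{z_j}\to K:=\zeta_*(1-\exp H)$. Since $H-H$ misses $\Lambda$, the exponential is injective on $H$. Hence $\zeta_*\notin K$, and $s\mapsto s-\zeta_*$ has a continuous logarithm on $K$.

This forces $\zeta_*$ to lie in the unbounded component of $\C\setminus K$. Otherwise, by Tietze's theorem, we could modify $s-\zeta_*$ on the bounded component containing $\zeta_*$ to get a continuous function without zeros on $\C$, although its winding number at infinity is one. Any domain $V\Subset\widehat\C\setminus K$ containing $\infty$ and $\zeta_*$ now has the required property.
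\end{proof}

\section{Proofs of Theorems \ref{th:Main} and \ref{th:Taut}}

\begin{proof}[Proof of Theorem \ref{th:Main}]
By Lemma \ref{lm:Loc} it suffices to find a local barrier at a given $a\in\partial\Omega$. Let $\Phi$, $B$ and $E$ be as in the definition, and write $\D_r=r\D$.

Choose $r<1$ such that the component of $0$ in $E$ is not contained in $\overline\D_r$. Let $C$ be the component of $0$ in the compact set $E\cap\overline\D_r$. It is the intersection of a decreasing sequence of open and closed subsets $C_k$ of $E\cap\overline\D_r$. Each $C_k$ meets $\partial\D_r$, for otherwise it would be open and closed in $E$. Hence $C$ meets $\partial\D_r$.

Take a polydisc $P\subset\Phi(B\times\D_r)$ about $a$, and put
$$
Y=\Phi(B\times C),\qquad D=P\setminus Y .
$$
The open set $P\setminus\Phi(B\times C_k)$ coincides with $\Omega$ near each of its boundary points in $P$, so it is pseudoconvex. These sets increase to $D$, so $D$ is pseudoconvex as well.

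Choose $r'<r$ and a ball $B'$ about $0$ with $\Phi(B'\times\D_{r'})\subset P$, and then a ball $Q\Subset\Phi(B'\times\D_{r'})$ about $a$. We claim that every component $Q'$ of $Q\setminus Y$ is hyperconvex.

There is a component $W$ of $\D_{r'}\setminus C$ such that $Q'\subset G:=\Phi(B'\times W)\subset D$. Since $C\cup(\widehat\C\setminus\D_{r'})$ is connected, $W$ is simply connected, and so are the slices of $G$. Let $b=(z_*,w_*)\in\partial Q'$. If $b\in\partial Q$, the defining function of the ball is a barrier. Otherwise $b=\Phi(z_*,\zeta_*)$ with $\zeta_*\in C$. Pick $w_0\in G_{z_*}$ and apply Lemma \ref{lm:Key} over a small ball about $z_*$. If $z_j\to z_*$, the points $\Phi(z_j,\zeta_*)$ lie in $Y$ and tend to $b$. So no neighbourhood $V$ of $w_*$ satisfies $\{z_j\}\times V\subset D$ for infinitely many $j$. Thus $u\to0$ at $b$, and the claim follows from Lemma \ref{lm:Loc}.

On the $k$-th component of $Q\setminus Y$ choose a psh function with values in $[-1/k,0)$ which tends to $0$ at the boundary. Together these form a negative psh function on $Q\setminus Y\supset Q\cap\Omega$ which tends to $0$ at $a\in Y$.
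\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Taut}]
Only sufficiency needs proof. Let $\Omega$ be taut, hence pseudoconvex, and let $a\in\partial\Omega$. Pick $w_0\in(\Omega\cap U)_0$. Over a small ball about $z=0$, Lemma \ref{lm:Key} applies to $D=\Omega\cap P$ and $G=\Omega\cap U$.

If $u$ did not tend to $0$ at $a$, there would be $z_j\to0$ and a domain $V$ containing $w_0$ and $0$ such that $w\mapsto(z_j,w)$ maps $V$ into $\Omega$. The limit map sends $w_0$ into $\Omega$ and $0$ into $\partial\Omega$. As $V$ is connected, this contradicts tautness. So $u$ is a local barrier, and Lemma \ref{lm:Loc} applies.
\end{proof}

We recall a case of Wiener's criterion (see \cite{Ransford}).

\medskip
\noindent(W) \emph{Suppose that near $0$ the complement of a planar domain consists of $0$ and of disjoint closed discs with centres $q^k$ and radii $r_k\le q^k/2$, where $0<q<1$. Then there is a local barrier at $0$ if and only if $\sum k/\log(1/r_k)=\infty$.}

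\begin{remark}
Let $a_k=2^{-k}$ and
$$
\Omega=\bigl\{(z,w)\in\D^2:\ w\ne0,\ |w-a_k|>\max\{a_k|z-a_k|/10,\ e^{-k^3}\}\ \text{for all }k\ge2\bigr\}.
$$
This domain is pseudoconvex. It is fibrewise trivial at the origin, since the removed discs are disjoint and their radii are positive and continuous in $z$. By (W), every slice $\Omega_z$ is regular. But (W) also shows that the intersection of $\Omega$ with the line $z=w$ has no barrier at the origin. So $\Omega$ is not hyperconvex.
\end{remark}

\section{The Lipschitz case}

\begin{proof}[Proof of Theorem \ref{th:Ex}\,(2)]
A bounded convex domain is the image of the unit ball under a bi-Lipschitz map of the whole space. By taking products with a polydisc, we may therefore assume $n=4$.

Identify $\C^4$ with the space of cubic forms in $X=(X_1,X_2)$. For a quadratic form $q$, let $\|q\|$ be the Hilbert--Schmidt norm of its symmetric matrix. Consider the four-dimensional Stein manifold
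$$
M=\{(v,q):\ v\in\C^2,\ q(v)=1\}
$$
and the holomorphic map
$$
F:M\to\C^4,\qquad F(v,q)=(v_1X_2-v_2X_1)\,q(X).
$$
The two factors are coprime, so a vector in the kernel of $dF$ has the form $(\mu v,-\mu q)$. It is tangent to $M$ only if $2\mu-\mu=0$. Thus $F$ is locally biholomorphic.

Put $e=v/|v|\in S^3$, and use the unitary coordinates $Y_1=\bar e_1X_1+\bar e_2X_2$ and $Y_2=e_1X_2-e_2X_1$. The condition $q(v)=1$ means that
$$
q=|v|^{-2}\bigl(Y_1^2+\sqrt2\,y_1Y_1Y_2+y_2Y_2^2\bigr)
$$
for some $y\in\C^2$. So $(|v|,e,y)$ identifies $M$ smoothly with $(0,\infty)\times S^3\times\C^2$, and
\begin{equation}\label{eq:F}
|v|^4\|q\|^2=1+|y|^2,\qquad F=|v|^{-1}\,Y_2\bigl(Y_1^2+\sqrt2\,y_1Y_1Y_2+y_2Y_2^2\bigr).
\end{equation}
Fix a small $\varepsilon>0$. If $|y|<3\varepsilon$, the cubic $F(v,q)$ has the zero $[v]\in\mathbb P^1$, and its other two zeros are close to the antipode of $[v]$. Hence the cubic determines $[v]$. The normalization $q(v)=1$ then determines $(v,q)$. So $F$ is injective on $\{|y|<3\varepsilon\}$. Define
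$$
\Omega=F\bigl(\{(v,q)\in M:\ |v|^4\|q\|^2<1+\varepsilon^2,\ \re v_1>0,\ |F|<1\}\bigr).
$$
The subset of $M$ is defined by continuous psh functions, so it is Stein. Therefore $\Omega$ is pseudoconvex.

For $\zeta\ne0$ take $v=(1,1/\zeta)$ and $q=\zeta^2X_2^2$. Then $q(v)=1$, $|v|^4\|q\|^2=(1+|\zeta|^2)^2$, and
$$
F(v,q)=\zeta^2X_2^3-\zeta X_1X_2^2 .
$$
For small $\zeta$ this is a punctured holomorphic disc in $\Omega$ whose centre is $0\in\partial\Omega$. By the maximum principle, no negative psh function on $\Omega$ tends to zero at $0$.

It remains to identify the shape of $\Omega$. By (\ref{eq:F}), $F/|F|$ depends only on $(e,y)$, and it defines a smooth embedding $\iota:S^3\times\{|y|<3\varepsilon\}\to S^7$. Moreover,
$$
\Omega=\{tp:\ 0<t<1,\ p\in\Gamma\},\qquad \Gamma=\iota(\{\re e_1>0,\ |y|<\varepsilon\}).
$$
Use stereographic projection for $e$, and divide $y$ by $\varepsilon$. Then $\Gamma$ is the image of the product $B^3\times B^4$ of two unit balls under a smooth embedding of $\{|\xi|\le2\}\subset\R^7$ into $S^7$. By the disc theorem \cite{Palais}, any such embedding extends to a diffeomorphism of $\R^7\cup\{\infty\}$ onto $S^7$. A bi-Lipschitz radial stretch supported in $\{|\xi|\le2\}$ maps the unit ball onto $B^3\times B^4$. Hence $\Gamma$ is the image of a hemisphere under a bi-Lipschitz homeomorphism of $S^7$. Its homogeneous extension to $\C^4$ is bi-Lipschitz and maps a half-ball, which is convex, onto $\Omega$.
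\end{proof}

\section{On topological balls in dimension two}

We now prove Theorem \ref{th:Ex}\,(1). By taking products, we may assume $n=2$. We shall thicken a holomorphic graph over a planar domain of Zalcman type with an irregular boundary point. The small loops around that point are made contractible by inserting copies of the local model $(x,y)\mapsto xy$ of a Lefschetz fibration.

\subsection*{The model}
On $\C^2$ with coordinates $(x,y)$, put
$$
\tau=xy-1,\qquad N=\{|\tau|<2,\ |y\tau|<1/16\},\qquad T=N\cap\{|x|<3,\ |\tau|<1/2\}.
$$
For $x\ne0$, the second inequality defining $N$ reads $|\tau(1+\tau)|<|x|/16$. We need three facts.

(a) For $|x|>96$, the slice of $N$ over $x$ is the disc $|\tau|<2$.

(b) For $|x|<4$, the slice misses $\{|\tau|=1/2\}$. If also $x\ne0$, its part in $\{|\tau|<1/2\}$ is the image of $\{|t|<|x|/16\}$ under $f(t)=(\sqrt{1+4t}-1)/2$. This image is convex, because $1+tf''/f'=(1+2t)/(1+4t)$ has positive real part. In particular, $|\tau|<1/4$ on $T$.

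(c) The closure $A$ of $(N\setminus T)\cap\{|x|\le100\}$ is the image of a closed ball under a homeomorphism of $\C^2$.

To see (c), let $g(\tau)=\min\{1/(16|\tau|),\,|1+\tau|/3\}$ for $|\tau|\le1/2$, and $g(\tau)=\max\{1/(16|\tau|),\,1/32\}$ otherwise. Then $g$ is continuous and $g>3/100$. Up to boundary points, $A$ is the set
$$
\{|\tau|\le2,\ |x|\le100,\ |y|\le g(\tau)\}.
$$
Consider the homeomorphism $(x,y)\mapsto(x/\sigma,\sigma y)$, where $\sigma>0$ is chosen so that, for fixed $\tau$, the map $|y|\mapsto\sigma|y|$ is the identity on $[0,3/100]$, is affine beyond, and sends $g(\tau)$ to $1$. It preserves $\tau$. When $|\tau|\le2$ and $|y|\ge3/100$, the bound $|x|\le100$ is automatic. So the set above is mapped onto $\{|xy-1|\le2,\ |x|\le100,\ |y|\le1\}$. This is the unit ball of a continuous positively homogeneous function, and (c) follows.

For $0<\rho<1$ set
$$
N^\rho=N\setminus\{|x|\le\rho,\ |\tau|\le1/2\},\qquad T^\rho=T\cap N^\rho .
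$$
By (b), $N^\rho$ is locally either $N$ or $N\cap\{|x|>\rho\}$, so it is pseudoconvex. Note that $|y|<3/\rho$ on $N^\rho$.

\subsection*{The domain}
For $j\ge1$ put $b_j=10^{-3j}$, $x_j=z/b_j-1$ and $\rho_j=e^{-j^3}$. Let
$$
Z=\{z\in\C:\ z\ne0,\ |x_1|<100,\ |x_j|>\rho_j\ \text{for all }j\}.
$$
By (W), $Z$ has no local barrier at $0$. With integers $m_j\ge j$ to be chosen, set
$$
c_j=2^{-m_j},\qquad h_j=\sum_{i\le j}\frac{c_i}{x_i},\qquad \nu_j=\Bigl(\frac{z-b_{j-1}}{b_j-b_{j-1}}\Bigr)^{m_j}\quad(j\ge2),
$$
and $h_0=0$, $\nu_1=1$. Since $\nu_j(b_j)=1$, the formula
\begin{equation}\label{eq:coord}
w=h_{j-1}+c_j\nu_jy_j-c_j(\nu_j-1)/x_j
\end{equation}
defines holomorphic coordinates $(x_j,y_j)$ on $\{(z,w):z\ne b_1,\dots,b_{j-1}\}$. In these coordinates
$$
\tau_j:=x_jy_j-1=x_j(w-h_j)/(c_j\nu_j).
$$
Let $N_j$, $T_j$, $A_j$ denote the sets $N^{\rho_j}$, $T^{\rho_j}$, $A$ in the coordinates $(x_j,y_j)$. Choosing $m_1,m_2,\dots$ successively large, we can arrange the following for all $j$.
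\begin{itemize}
\item[(i)] $N_{j+1}\supset\overline{T_j}\cap\{|x_j|\ge5/2\}$.
\item[(ii)] The closure of $N_{j+1}\cap\{|x_{j+1}|\le101\}$ lies in $T_j$, and $|w-h_j(z)|<1/j$ on it.
\item[(iii)] The $h_i$ converge uniformly on $\overline Z$ to a function $h$, and $|\tau_j|<1/2$, $|y_j\tau_j|<1/16$ on the graph of $h$ over $\overline Z$.
\end{itemize}
Indeed, write $m=m_{j+1}$. Over $5/2\le|x_j|\le3$ we have $|\nu_{j+1}|\ge(5/2)^m$. By (a), the slices of $N_{j+1}$ there are discs with bounded centres and radii at least $(5/4)^m/2000$. This gives (i).

Over $|x_{j+1}|\le101$ we have $|\nu_{j+1}|\le(6/5)^m$. By (\ref{eq:coord}) and the maximum principle, $|w-h_j|\le(3/5)^m(3/\rho_{j+1}+1)$ on this part of $N_{j+1}$. The graph of $h_j$ over this closed disc lies in the open set $T_j$. This gives (ii).

Finally, $\tau_j=0$ on the graph of $h_j$, and $|h-h_j|\le\sum_{i>j}c_i/\rho_i$ on the compact set $\overline Z$. This gives (iii).

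By (ii), $\overline{T_{j+1}}\subset T_j$. By (ii) and $\sum c_j<\infty$, these sets shrink to the point $a=(0,h(0))$. Define
$$
\Omega_1=N_1\cap\{|x_1|<100\},\qquad \Omega_{j+1}=\Omega_j\setminus(T_j\setminus N_{j+1}),\qquad \Omega=\bigcap_j\Omega_j\setminus\{a\}.
$$
By induction, $\Omega_j$ coincides with $N_j$ near $\overline{T_j}$. Near a point of $\overline{T_j}$ with $|x_j|<3$, the set $\Omega_{j+1}$ therefore equals $T_j\cap N_{j+1}$. Near any other point it equals $\Omega_j$, by (i). So every $\Omega_j$ is a bounded pseudoconvex open set.

Outside $T_j$ we have $\Omega=\Omega_j$, so $\Omega$ is open. The points of $\overline{T_j}$ with $|x_j|=\rho_j$ are not in $\Omega_j$, and they tend to $a$. Hence $\Omega$ is the interior of $\bigcap\Omega_j$, and it is pseudoconvex.

By (iii), $(z,h(z))\in\Omega$ for $z\in Z$, and these points tend to $a\in\partial\Omega$ as $z\to0$. A local barrier at $a$ would give one for $Z$ at $0$. Thus $\Omega$ is not hyperconvex.

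\subsection*{The boundary}
Let $\Pi_j=\{z:\rho_j\le|x_j|\le3,\ |x_{j+1}|\ge100\}$, a closed disc with two holes. Let $P_j$ be the closure of $T_j\cap N_{j+1}\cap\{z\in\Pi_j\}$. By (a), (b) and (iii), the slices of $P_j$ are convex, vary continuously, and contain $h(z)$ in their interior. So $P_j$ is homeomorphic to $\Pi_j\times\overline\D$ over $\Pi_j$. We have
$$
\overline\Omega\setminus\{a\}=A_1\cup P_1\cup A_2\cup P_2\cup\cdots ,
$$
and only consecutive sets meet. By (i) and (ii), $P_j$ meets $A_j$ in its solid torus over $|x_j|=3$, and it meets $A_{j+1}$ in its solid torus over $|x_{j+1}|=100$. These tori lie in $\partial A_j$ and $\partial A_{j+1}$, respectively.

Near a point of $P_j$, the set $\Omega$ is a continuous family of convex slices cut by $|x_j|>\rho_j$, so $\partial\Omega$ is locally flat there. At the remaining points of $\partial\Omega\setminus\{a\}$ it is locally flat by (c).

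The arc $\alpha_j=\Pi_j\cap\{|z|=b_j\}$ cuts $\Pi_j$ into two annuli. It thereby cuts $P_j$ into two products of a solid torus with an interval, one attached to $A_j$ and one to $A_{j+1}$. Let $Q_j$ be the union of $A_j$ with the products attached to it. Attaching such a product replaces a solid torus in the boundary by another one, homeomorphic to it relative to the boundary torus. Hence $\partial Q_j\cong\partial A_j\cong S^3$.

Further, $Q_j\cap Q_{j+1}=\alpha_j\times\overline\D$ is a $3$-ball which is locally flat in both $\partial Q_j$ and $\partial Q_{j+1}$. Remove the interiors of all these balls. By the three-dimensional Schoenflies and annulus theorems \cite{Brown,Moise}, what remains of $\partial Q_1$ is a $3$-ball, and what remains of $\partial Q_j$, $j\ge2$, is $S^2\times[0,1]$. These pieces, each glued to the next along a boundary sphere, form $\partial\Omega\setminus\{a\}$. Therefore $\partial\Omega\setminus\{a\}\cong\R^3$ and $\partial\Omega\cong S^3$.

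Cantrell's theorem \cite{Cantrell} says that, for $d\ge4$, a topological $(d-1)$-sphere in $S^d$ which is locally flat except possibly at one point is the image of the equator under a homeomorphism of $S^d$. So some homeomorphism of $\C^2$ maps the unit sphere onto $\partial\Omega$. Since $\Omega$ is open and bounded, it is the image of the unit ball. This completes the proof of Theorem \ref{th:Ex}. \qed

\begin{thebibliography}{99}

\bibitem{AHP} B. Avelin, L. Hed and H. Persson, \emph{A note on the hyperconvexity of pseudoconvex domains beyond Lipschitz regularity}, Potential Anal. \textbf{43} (2015), 531--545.

\bibitem{Blocki} Z. B\l ocki, \emph{The complex Monge--Amp\`ere operator in hyperconvex domains}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{23} (1996), 721--747.

\bibitem{Brown} M. Brown, \emph{Locally flat imbeddings of topological manifolds}, Ann. of Math. \textbf{75} (1962), 331--341.

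\bibitem{Cantrell} J. C. Cantrell, \emph{Almost locally flat embeddings of $S^{n-1}$ in $S^n$}, Bull. Amer. Math. Soc. \textbf{69} (1963), 716--718.

\bibitem{Chen} B.-Y. Chen, \emph{Every bounded pseudoconvex domain with H\"older boundary is hyperconvex}, Bull. Lond. Math. Soc. \textbf{53} (2021), 1009--1015.

\bibitem{Demailly} J.-P. Demailly, \emph{Mesures de Monge--Amp\`ere et mesures pluriharmoniques}, Math. Z. \textbf{194} (1987), 519--564.

\bibitem{DF} K. Diederich and J. E. Forn\ae ss, \emph{Pseudoconvex domains: bounded strictly plurisubharmonic exhaustion functions}, Invent. Math. \textbf{39} (1977), 129--141.

\bibitem{Nome} GPT-5.6 Sol and GPT-6 Astra, \emph{The elliptic nome, condenser capacity, and hyperconvexity}, manuscript, as cited in \cite{WY}.

\bibitem{HMY} S. Hamano, F. Maitani and H. Yamaguchi, \emph{Variation formulas for principal functions, II: Applications to variation for harmonic spans}, Nagoya Math. J. \textbf{204} (2011), 19--56.

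\bibitem{Harz} T. Harz, \emph{An answer to ``Hyperconvexity of pseudoconvex domains with continuous boundaries'' by X. Wang and C. Yang}, arXiv:2611.33755.

\bibitem{JPZ} M. Jarnicki, P. Pflug and W. Zwonek, \emph{On Bergman completeness of non-hyperconvex domains}, arXiv:math/9909164.

\bibitem{KR} N. Kerzman and J.-P. Rosay, \emph{Fonctions plurisousharmoniques d'exhaustion born\'ees et domaines taut}, Math. Ann. \textbf{257} (1981), 171--184.

\bibitem{Moise} E. E. Moise, \emph{Geometric Topology in Dimensions 2 and 3}, Springer, 1977.

\bibitem{NRS} S. Nemirovski, J. Reppekus and N. Shcherbina, \emph{Hulls and boundaries}, arXiv:2605.25800.

\bibitem{Palais} R. S. Palais, \emph{Extending diffeomorphisms}, Proc. Amer. Math. Soc. \textbf{11} (1960), 274--277.

\bibitem{Ransford} T. Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge Univ. Press, 1995.

\bibitem{Sl} Z. S\l odkowski, \emph{Analytic set-valued functions and spectra}, Math. Ann. \textbf{256} (1981), 363--386.

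\bibitem{WY} X. Wang and C. Yang, \emph{Hyperconvexity of pseudoconvex domains with continuous boundaries}, arXiv:2611.30768.

\bibitem{Wu} H. Wu, \emph{Normal families of holomorphic mappings}, Acta Math. \textbf{119} (1967), 193--233.

\end{thebibliography}

\end{document}
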